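\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{mdframed}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\heading}[1]{\medskip\noindent\textbf{#1:}}

\title{Relational $k$-means Clustering by Halving Close Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Moseley, Pruhs, Samadian and Wang: the rows of an acyclic join can be clustered to within a constant factor of the optimal $k$-means cost in time polynomial in the size of the tables, although the join may be exponentially larger.

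The algorithm joins the tables one at a time. It keeps every intermediate table small by pairing nearby rows of equal weight, deleting a random row from each pair, and doubling the weight of the other. The analysis is a packing argument followed by the Cauchy--Schwarz and Hoeffding inequalities. The only clustering result it imports is a constant approximation for explicitly listed points, which the original proof also needs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The data for a learning task is often spread over the tables $T_1,\ldots,T_m$ of a \textbf{relational database}. Each table is a finite set of rows, and each row assigns a real value to every column of its table. The \textbf{join} $T\Join T'$ of two tables has a combined row $x\Join z$ for every $x\in T$ and $z\in T'$ that agree on the columns common to both tables. The data points are the rows of the \textbf{design matrix} $J=T_1\Join\cdots\Join T_m$. We write $N$ and $d$ for the numbers of rows and columns of $J$, and $n\ge 2$ for a bound on the number of rows in each $T_i$. Since $N$ can be as large as $n^m$, an efficient algorithm cannot list the points.

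The database is \textbf{acyclic} if it has a \textbf{join tree}, that is, a tree on the tables in which the tables containing any given column form a connected subtree. Such a tree can be found in polynomial time~\cite{TY}.

\heading{Relational Algorithm for $k$-means}
For a finite nonempty set $C\subset\mathbb{R}^d$ of \textbf{centers}, let $\dist(x,C)=\min_{c\in C}\norm{x-c}$. For a set $P$ of points with weights $w(\cdot)$, let
\[
\cost(P,C)=\sum_{x\in P}w(x)\,\dist(x,C)^2
\qquad\text{and}\qquad
\opt(P)=\min_{|C|\le k}\cost(P,C).
\]
The rows of $J$ have weight $1$. Given only the tables and $k$, the task is to find at most $k$ centers whose cost on $J$ is close to $\opt(J)$.

\heading{Overview of Results}
We give a new proof of the main theorem of Moseley, Pruhs, Samadian and Wang~\cite{MPSW}.

\begin{theorem}[\cite{MPSW}]
\label{thm:main}
There is a randomized algorithm that takes an acyclic database and an integer $k$, runs in time polynomial in $d$, $n$ and $k$, and with high probability returns at most $k$ centers whose cost on $J$ is $O(1)\cdot\opt(J)$.
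\end{theorem}

As in~\cite{MPSW}, ``with high probability'' means that the failure probability is at most $N^{-\rho}$, for any desired constant $\rho>0$, and the statement suppresses a polynomial dependence on $m$.\footnote{One may assume $m\le d+1$. Root the join tree. Whenever all columns of a table occur in its parent, join it into the parent and contract the edge, which only removes rows from the parent. Afterwards every non-root table is the highest table containing some column.}

The proof in~\cite{MPSW} has two stages. The first simulates $k$-means++ by rejection sampling over a laminar family of boxes, and appeals to the bicriteria guarantee of~\cite{ADK}. The second weights the sampled centers. The natural weights are the cluster sizes, which that paper shows are NP-hard to approximate. It therefore computes substitutes by approximately counting and sampling the rows of $J$ inside balls~\cite{AIMPS}, and it accounts for the rows that the sampling misses with a fractional flow.

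Our proof uses neither stage. It derives Theorem~\ref{thm:main} by a union bound from the following statement.

\begin{theorem}
\label{thm:summary}
Given an acyclic database, an integer $k$ and $\eps,\delta\in(0,1)$, a randomized algorithm computes, in time $n\cdot\poly(m,d,k,\log n,1/\eps,\log(1/\delta))$, a set $S\subseteq J$ with positive integer weights of total at most $n^m$. For each fixed set $C\subset\mathbb{R}^d$ of at most $k$ centers, with probability at least $1-\delta$,
\begin{equation}
\label{eq:summary}
(1-\eps)\,\cost(J,C)\le\cost(S,C)\le(1+\eps)\,\cost(J,C).
\end{equation}
\end{theorem}

The gain is in simplicity. Our running time is near-linear in $n$, like that of~\cite{MPSW}, but it has higher powers of $m$ and $\log n$.

\heading{Overview of Techniques}
We evaluate the join from the leaves of the join tree to the root and thin out each table along the way. Rows of a table that agree on all the columns it shares with other tables form a \emph{group}. All rows of a group have the same completions to rows of the design matrix, so the design matrix is a disjoint union of isometric copies of groups.

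Among many rows of one group, the closest two are close compared with the cost of \emph{any} $k$ centers. This fact concerns only distances, so it holds in all copies of the group at once. We may therefore replace such a pair by one of its rows, chosen by a fair coin and given twice the weight. The resulting errors are small and have random signs, so they nearly cancel. No centers are chosen until a single small table remains, and so the sizes of clusters in $J$ are never needed.

\heading{Paper Organization}
Section~\ref{sec:warmup} motivates the pairing on a cross product and proves the geometric fact above. Section~\ref{sec:background} covers earlier work and states the two standard results we use. Section~\ref{sec:algorithm} gives the algorithm and bounds its running time. Section~\ref{sec:analysis} bounds its error and proves both theorems.

\section{Warm-up: Thinning One Factor of a Cross Product}
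\label{sec:warmup}

Suppose that $T_1$ and $T_2$ have no common column. Then $J=T_1\times T_2$ contains one isometric copy of $T_1$ for each $z\in T_2$. Take two rows $x,y\in T_1$, delete one of them at random, and give the other weight $2$. The cost of a set $C$ changes by
\[
\pm\sum_{z\in T_2}\bigl(\dist(x\Join z,C)^2-\dist(y\Join z,C)^2\bigr),
\]
with a uniformly random sign. In each term the two distances differ by at most $\norm{x-y}$. The next lemma shows how to make $\norm{x-y}$ small relative to the cost of every copy, without looking at $T_2$ or at $C$.

\begin{lemma}
\label{lem:pair}
Let $X$ be a set of $s\ge 2k$ points, and let $x,y$ be a closest pair in $X$. For every set $C$ of at most $k$ centers,
\[
\norm{x-y}^2\le\frac{8}{s}\sum_{u\in X}\dist(u,C)^2 .
\]
\end{lemma}

\begin{proof}
Let $\Delta=\norm{x-y}$. An open ball of radius $\Delta/2$ contains at most one point of $X$. Hence at least $s-k\ge s/2$ points of $X$ are at distance at least $\Delta/2$ from $C$, and the sum is at least $s\Delta^2/8$.
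\end{proof}

\section{Related Work and Background}
\label{sec:background}

\heading{Related Work on Relational Clustering}
Curtin et al.~\cite{Rkmeans} obtained a constant approximation from a weighted grid, whose size is exponential in the size of the schema. Theorem~\ref{thm:main} removed this exponential dependence. Chen et al.~\cite{CYHD} build a coreset bottom-up by alternately taking products of center sets and reducing them; their error has an additive term that depends on the diameter of $J$. Esmailpour and Sintos~\cite{ES24,ES26} improve on the approximation ratio of~\cite{MPSW} and on its dependence on $k$. They treat $m$ and $d$ as constants, and their coreset uses grids of size exponential in $d$, whereas Theorem~\ref{thm:main} requires time polynomial in $d$.

\heading{Related Work on Merging and Halving}
The ingredients of our algorithm have well-known sources. Processing a join tree from the leaves up is due to Yannakakis~\cite{Yannakakis}. Alternating merges with reductions is standard for clustering coresets, where a merge is a union~\cite{HM}. Abo Khamis et al.~\cite{AIMPS} compress the partial results of a join computation, which in their case are multisets of numbers. Bhattacharyya et al.~\cite{BCFM} sparsify bottom-up in probabilistic circuits to estimate total variation distance.

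Keeping a random point from each pair of a matching is a classical device of discrepancy theory~\cite{Matousek}. The version closest to ours is that of Phillips~\cite{Phillips}, who matches nearby points to approximate kernel densities. Organizing the survivors by power-of-two weights comes from quantile sketches~\cite{MP,KLL}, and Lemma~\ref{lem:pair} is a form of the packing argument for $k$-center~\cite{Gonzalez}. What we add is that halving close pairs within the groups of one table changes the $k$-means cost of the whole join by a small \emph{relative} error.

\heading{Building Blocks}
We use two standard results, neither of which involves joins.

\begin{lemma}[Hoeffding~\cite{Hoeffding}]
\label{lem:hoeffding}
Let $\sigma_1,\ldots,\sigma_q$ be independent uniform signs, and let $a_1,\ldots,a_q$ be reals with $\sum_i a_i^2\le B$, where $B>0$. Then $\Pr\bigl[|\sum_i\sigma_ia_i|>t\bigr]\le 2e^{-t^2/(2B)}$ for all $t>0$.
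\end{lemma}

\begin{lemma}[Local search~\cite{KMNPSW,GT}]
\label{lem:explicit}
There are an absolute constant $\gamma$ and a deterministic algorithm with the following property. Given an explicit set $P\subset\mathbb{R}^d$ with positive integer weights of total $W$, it runs in time $\poly(|P|,d,k,\log W)$ and returns $C\subseteq P$ with $|C|\le k$ and $\cost(P,C)\le\gamma\cdot\opt(P)$.
\end{lemma}

The algorithm of~\cite{MPSW} also ends by calling a constant approximation for weighted $k$-means. Appendix~\ref{app:weights} recalls why the weights enter the running time only through $\log W$.

\section{The Halving Algorithm}
\label{sec:algorithm}

The algorithm keeps a rooted join tree with a weighted table at each node. Initially these are the input tables, with all weights equal to $1$. Joins multiply weights: $w(x\Join z)=w(x)\,w(z)$. A column of a current table $U$ is \textbf{shared} if it also occurs in another current table. A \textbf{group} of $U$ is a maximal set of its rows that agree on all of its shared columns. The parameters are
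\[
L=\lfloor m\log_2 n\rfloor+1,\qquad
H=2mL,\qquad
\eta=\frac{\eps}{2H},\qquad
s=\max\left\{2k,\ \left\lceil\frac{32}{\eta^2}\ln\frac{2H}{\delta}\right\rceil\right\}.
\]

\heading{Algorithm Description}
The basic operation is a halving step. Distances between rows of $U$ are Euclidean distances in the columns of $U$.

\begin{mdframed}
\noindent\textbf{Halving a table $U$ at weight $\omega$:}
\begin{enumerate}
\item While some group of $U$ has at least $s$ unpaired rows of weight $\omega$, take any $s$ of them and pair the closest two.
\item For each pair, toss an independent fair coin to choose one of its rows. Give that row weight $2\omega$ and delete the other.
\end{enumerate}
To \textbf{compress} $U$, halve it at the weights $1,2,4,\ldots,2^{L-1}$, in this order.

\medskip
\noindent\textbf{Computing $S$:}
\begin{enumerate}
\item Compress each input table in turn.
\item While the tree has more than one node, choose a leaf other than the root. Replace the table of its parent by the join of the two tables, remove the leaf, and then compress the new table.
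\item Return the table $S$ at the root.
\end{enumerate}
\end{mdframed}

There are $2m-1$ compressions, and hence fewer than $H$ halving steps.

\begin{lemma}
\label{lem:size}
At all times, every table has total weight at most $n^m$ and has at most $n(sL)^2$ rows.
\end{lemma}

\begin{proof}
Halving preserves the total weight of a table, and the total weight of a join is at most the product of the two totals. So a table formed from $t$ input tables has total weight at most $n^t\le n^m<2^L$, and every weight is one of $1,2,\ldots,2^{L-1}$. Halving at weight $\omega$ leaves fewer than $s$ rows of weight $\omega$ in each group, and the rest of the compression creates only heavier rows. Thus each group of a compressed table has fewer than $sL$ rows. Joining two other tables does not change these groups.

The table at node $j$ is formed from $T_j$ and from the entire subtrees of some of its children. Each of its shared columns therefore occurs in two input tables whose connecting path contains $j$, and so is a column of $T_j$. Every row of the table extends a row of $T_j$, so the table has at most $n$ groups, and at most $nsL$ rows once compressed. In the same way, each shared column of the table at a leaf is a column of its parent. So when the two are joined, each row of the parent's table matches rows from at most one group of the leaf's table, and the join has at most $nsL\cdot sL$ rows.
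\end{proof}

\heading{Runtime Analysis}
Let $R=n(sL)^2$. Groups and joins are computed by sorting, in time $O(Rd\log R)$. A halving step forms at most $R$ pairs, each in time $O(s^2d)$. The total time is $O(HRd(s^2+\log R))$, which is within the bound of Theorem~\ref{thm:summary}. We count an arithmetic operation as one step. The algorithm only compares squared distances between rows and handles integer weights up to $n^m$, so for rational input its bit complexity is polynomial too.

\section{Analysis of the Halving Algorithm}
\label{sec:analysis}

Let $\widehat J$ be the weighted join of all current tables. It appears only in the analysis. At the start $\widehat J=J$, and at the end $\widehat J=S$. Replacing two tables by their join leaves $\widehat J$ unchanged, because the weighted join is associative and commutative. So only halving steps matter. Section~\ref{sec:onestep} bounds the effect of one step, and Section~\ref{sec:final} combines the steps.

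\subsection{The Effect of One Halving Step}
\label{sec:onestep}

\begin{lemma}
\label{lem:step}
Fix the current tables and a set $C$ of at most $k$ centers. Let $\Phi$ and $\Phi'$ be the values of $\cost(\widehat J,C)$ before and after a table $U$ is halved at weight $\omega$. Then
\[
\Pr\bigl[\,|\Phi'-\Phi|>\eta\Phi\,\bigr]\le 2e^{-\eta^2s/32}\le\delta/H .
\]
\end{lemma}

\begin{proof}
Write $\widehat J=U\Join V$, where $V$ is the weighted join of the other tables. (If there are none, $V$ consists of one empty row of weight $1$.) For $x\in U$, let $Z(x)$ be the set of rows of $V$ that match $x$. The columns common to $U$ and $V$ are the shared columns of $U$, so $Z(x)$ depends only on the group of $x$. Using the weights before the step, define
\[
D_z(x)=\dist(x\Join z,C)
\qquad\text{and}\qquad
\phi(x)=\sum_{z\in Z(x)}w(x)\,w(z)\,D_z(x)^2 .
\]
Then $\Phi=\sum_{x\in U}\phi(x)$. A pair $\{x,y\}$ contributes $\phi(x)+\phi(y)$ before the step, and either $2\phi(x)$ or $2\phi(y)$ after it. The pairs are fixed before the coins are tossed, so
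\begin{equation}
\label{eq:signs}
\Phi'-\Phi=\sum_{\text{pairs }\{x,y\}}\pm\bigl(\phi(x)-\phi(y)\bigr)
\end{equation}
with independent uniform signs. If $\Phi=0$ then every term vanishes, so assume $\Phi>0$.

Consider a pair $\{x,y\}$, chosen as the closest pair in a set $X$ of $s$ rows. These rows all have weight $\omega$ and lie in one group, so they have the same set $Z$ of matching rows. For each $z\in Z$, the map $u\mapsto u\Join z$ preserves distances on $X$, because it appends the same values to every row. The triangle inequality and Lemma~\ref{lem:pair}, applied to the image of $X$, give
\begin{equation}
\label{eq:close}
\bigl(D_z(x)-D_z(y)\bigr)^2\le\norm{x-y}^2\le\frac{8}{s}\sum_{u\in X}D_z(u)^2 .
\end{equation}
We factor each difference of squares in $\phi(x)-\phi(y)$ and apply the Cauchy--Schwarz inequality. We then bound the first factor by~\eqref{eq:close} and the second by $(a+b)^2\le 2a^2+2b^2$:
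\begin{align*}
\bigl(\phi(x)-\phi(y)\bigr)^2
&\le\Bigl(\sum_{z\in Z}\omega\,w(z)\bigl(D_z(x)-D_z(y)\bigr)^2\Bigr)
    \Bigl(\sum_{z\in Z}\omega\,w(z)\bigl(D_z(x)+D_z(y)\bigr)^2\Bigr)\\
&\le\Bigl(\frac{8}{s}\sum_{u\in X}\phi(u)\Bigr)\cdot 2\bigl(\phi(x)+\phi(y)\bigr)\\
&\le\frac{16\,\Phi}{s}\bigl(\phi(x)+\phi(y)\bigr).
\end{align*}
The pairs are disjoint, so the squares of the terms in~\eqref{eq:signs} sum to at most $B=16\Phi^2/s$. Lemma~\ref{lem:hoeffding} with $t=\eta\Phi$ gives the first claimed inequality, and the choice of $s$ gives the second.
\end{proof}

\subsection{Comparing the Output to Optimal}
\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:summary}]
Section~\ref{sec:algorithm} bounds the running time and the total weight. No step adds a row to $\widehat J$, so $S\subseteq J$. Fix $C$, and apply Lemma~\ref{lem:step} to each halving step, conditioned on all earlier coins. With probability at least $1-\delta$, each of these fewer than $H$ steps multiplies $\cost(\widehat J,C)$ by a factor in $[1-\eta,1+\eta]$. Then~\eqref{eq:summary} holds, since $(1-\eta)^H\ge 1-\eps/2$ and $(1+\eta)^H\le e^{\eps/2}\le 1+\eps$.
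\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $S$ with $\eps=1/3$ and $\delta=\frac12 n^{-m(k+\rho)}$. Unless $J$ is empty, $S$ is nonempty, because each deleted row leaves a partner with the same matching rows. Run the algorithm of Lemma~\ref{lem:explicit} on $S$ and return its output $C$. Since $\log(1/\delta)=O(mk\log n)$ and $S$ has total weight at most $n^m$, the running time is polynomial.

Fix an optimal set $C^*$ of centers for $J$. There are at most $N^k\le n^{mk}$ nonempty sets of at most $k$ rows of $J$. By a union bound, \eqref{eq:summary} holds for all of these sets and for $C^*$, except with probability at most $2n^{mk}\delta=n^{-m\rho}\le N^{-\rho}$. The output $C$ is one of these sets, because $C\subseteq S\subseteq J$. Hence
\[
(1-\eps)\,\cost(J,C)\le\cost(S,C)\le\gamma\,\cost(S,C^*)\le\gamma\,(1+\eps)\,\opt(J),
\]
and so $\cost(J,C)\le 2\gamma\cdot\opt(J)$.
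\end{proof}

\appendix

\section{Background on Local Search with Large Weights}
\label{app:weights}

For completeness, we recall the standard derivation of Lemma~\ref{lem:explicit} from the single-swap analysis in~\cite{GT}. If $|P|\le k$, return $P$. Otherwise let $\Phi^*$ be the least cost of $k$ centers chosen from $P$. Moving each optimal center to its nearest point of $P$ at most doubles its distance to any point of $P$, so $\Phi^*\le 4\,\opt(P)$.

For the analysis, regard a point of weight $w$ as $w$ coincident points. Given $k$ centers in $P$ of cost $\Phi$, Section~3.1 of~\cite{GT} exhibits $k$ swaps, each replacing one center by a point of $P$, whose changes in cost sum to at most
\[
\Phi^*-3\Phi+2\bigl(2\sqrt{\Phi^*}+\sqrt{\Phi}\bigr)^2 .
\]
This is less than $-\Phi/10$ when $\Phi\ge 100\,\Phi^*$. So if we keep swapping while some swap saves at least a $1/(10k)$ fraction of the cost, we stop at cost at most $400\,\opt(P)$.

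Start from the first $k$ points of a farthest-first traversal~\cite{Gonzalez}, and let $r$ be the largest distance from a point of $P$ to this set. The initial cost is at most $Wr^2$. The first $k+1$ points of the traversal are pairwise at least $r$ apart, so $\opt(P)\ge r^2/4$. Hence the search makes $O(k\log(4W))$ swaps, each of which is found in polynomial time.

\end{document}
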